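\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Junta}{\textup{\textsc{Junta-deg}}}
\newcommand{\Weak}{\textup{\textsc{Weak-deg}}}
\newcommand{\Transfer}{\textup{\textsc{Transfer}}}
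\newcommand{\Deg}{\textup{\textsc{Deg}}}

\title{Low-Degree Testing Over Large Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of testing degree-$d$ functions on a grid grows with
its side length $s$. Amireddy, Srinivasan and Sudan showed that sums of
$d$-juntas (functions of ``junta-degree'' $d$) can be tested with
$s^{O(s^2d)}$ queries, and that degree-$d$ polynomials on $\cS^n$, for any set
$\cS$ of $s$ field elements, can be tested with $(sd)^{O(s^3d)}$ queries.
We improve these bounds to $2^{O(d)}$ and $2^{O(d)}\cdot s$ respectively.
The first bound has no dependence on the grid, holds for every product
distribution and every abelian group as the range, and is optimal up to the
constant in the exponent. The second comes from a $2^{O(d)}$-query test that
rejects $\delta$-far functions with probability $2^{-O(d)}\delta/s$. We show
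that the factor $1/s$ is optimal for tests with $O_d(1)$ queries, and that
$\Omega(\sqrt s)$ queries are needed for constant rejection probability. For
asymmetric grids of side $3$ we raise the known $\Omega(\log n)$ lower bound to
a tight $\Omega(n)$.

The junta-degree test rests on a hypergraph agreement theorem for product spaces
that loses only a factor $2^{O(d)}$. The degree test uses divided difference
operators to check the degree while keeping all queries identically distributed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the query complexity of low-degree testing over grids. The
input is an oracle for a function $f:\cS_1\times\dots\times\cS_n\to\F$, where
the $\cS_i$ are subsets of a field $\F$ of size at most $s$. A test must accept
if $f$ is a polynomial of degree at most $d$, and must otherwise reject with
probability proportional to the distance from $f$ to such polynomials. When all
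the $\cS_i$ are equal, the number of queries can be made independent of $n$. We
ask how it must depend on $s$ and $d$.

\paragraph{Low-degree testing:}
The classical case $\cS_i=\F$ goes back to \cite{BLR,RS}, and is well understood
over small fields as well \cite{AKKLR,KR,BKSSZ,HSS}. These tests restrict $f$ to
affine subspaces, which a general grid need not contain. Bafna, Srinivasan and
Sudan \cite{BSS} gave a test for $\{0,1\}^n$ over any field. Amireddy,
Srinivasan and Sudan \cite{ASS} handled every symmetric grid $\cS^n$, using
$(sd)^{O(s^3d)}$ queries. They also showed that some asymmetric grids with $s=3$
require $\Omega(\log n)$ queries. To our knowledge these have remained the best
bounds for general grids. They leave open whether the cost on $\cS^n$ is
exponential in $s$, independent of $s$, or something in between.

\paragraph{Junta-degree testing:}
A function from a grid to an abelian group is \emph{junta-degree-$d$} if it is a
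sum of functions that each depend on at most $d$ coordinates. The degree test of
\cite{ASS} is built on their test for this property, which makes $s^{O(s^2d)}$
queries when all the sets have size $s$. Unequal sizes are handled by padding to
a common multiple, which can be much larger than $s$.

For $d=1$ this is direct sum testing, and tests with no dependence on $s$ were
given by Dinur and Golubev \cite{DG} for the group $\F_2$ and by Bogdanov and
Prakriya \cite{BP} for all abelian groups; see also \cite{WYZ}. For larger $d$
there are two related results on Boolean domains. Dinur, Filmus and Harsha
\cite{DFH} test the degree over $\F_2$ on the $p$-biased cube with $O_d(1)$
queries, uniformly in $p$. Amireddy, Behera, Srinivasan, Sudan and Willumsgaard
\cite{ABSSW} recently gave a test for group-valued functions on slices of the
cube with $\exp(d^{O(1)})$ queries.

\subsection{Our results}

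Throughout, $d\ge1$ and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are
absolute. A test has \emph{soundness} $c$ if it always accepts members of the
family and rejects a function at distance $\delta$ with probability at least
$c\delta$ (see Definition~\ref{def:test}). Our first theorem removes the
dependence on the grid from junta-degree testing.

\begin{theorem}\label{thm:junta}
Let $\cS_1,\dots,\cS_n$ be finite sets, $\mu$ a product distribution on
$\cS_1\times\dots\times\cS_n$, and $\cG$ an abelian group. The junta-degree-$d$
functions $\cS_1\times\dots\times\cS_n\to\cG$ have a non-adaptive test with
$2^{O(d)}$ queries and soundness $1/2$, where distance is measured under $\mu$.
\end{theorem}

This is optimal up to the constant in the exponent, because $\Omega(2^d)$
queries are needed already for functions $\F_2^n\to\F_2$ \cite{AKKLR}. For
real-valued functions junta-degree is the same as Fourier-degree, which gives
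the following.

\begin{corollary}
On any finite product probability space, real-valued functions of Fourier-degree
at most $d$ can be tested with $2^{O(d)}$ queries and soundness $1/2$.
\end{corollary}

For degree testing we bring the dependence on $s$ down to linear.

\begin{theorem}\label{thm:deg}
Let $\F$ be a field and $\cS\subseteq\F$ a set of size $s\ge2$. The degree-$d$
functions $\cS^n\to\F$ have a non-adaptive test with $2^{O(d)}$ queries and
soundness $2^{-O(d)}/s$. Consequently they have a test with $2^{O(d)}\cdot s$
queries and soundness $1/2$.
\end{theorem}

For special sets such as $\cS=\F$ the classical tests do better. For general
sets, however, a polynomial dependence on $s$ cannot be avoided.

\begin{theorem}\label{thm:lower}
Let $s\ge2d+1$. Every finite field $\F$ that is sufficiently large in terms of
$s$ has a subset $\cS$ of size $s$ such that the following hold for all
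$n\ge s-1$, even for adaptive algorithms.
\begin{enumerate}
\item If a $q$-query algorithm always accepts degree-$d$ functions $\cS^n\to\F$,
then it rejects some $1/6$-far function with probability at most $q^2/s$.
\item Distinguishing degree-$d$ functions from $1/6$-far functions, with
two-sided error $1/3$, takes $\Omega(\sqrt s)$ queries.
\end{enumerate}
\end{theorem}

So for fixed $d$, the best soundness that a bounded number of queries can
guarantee is $\Theta_d(1/s)$. For constant soundness, the worst-case query
complexity over sets of size at most $s$ is $2^{\Theta(d)}s^{\Theta(1)}$. We do
not determine the exponent of $s$ here, which lies between $1/2$ and $1$. The
method of Theorem~\ref{thm:lower} also applies to asymmetric grids.

\begin{theorem}\label{thm:asym}
Let $n\ge2$. Every finite field $\F$ that is sufficiently large in terms of $n$
has subsets $\cS_1,\dots,\cS_n$ of size $3$ such that distinguishing degree-$1$
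functions on $\cS_1\times\dots\times\cS_n$ from $1/3$-far functions takes
$\Omega(n)$ queries, even with adaptivity and two-sided error $1/3$.
\end{theorem}

This is tight (Remark~\ref{rem:tight}). Our fields are much larger than those in
the $\Omega(\log n)$ bound of \cite{ASS}, where $n+2$ elements suffice.

\subsection{Technical contributions}

Junta-degree-$d$ functions form a code of distance $s^{-d}$, so arguments based
on unique decoding degrade as $s$ grows. We therefore decode only on random
subgrids of side $2$ or $3$, where the distance is $2^{-O(d)}$, and then glue the
decoded functions together with an agreement theorem. This strategy is not new.
It is used for $d=1$ in \cite{DDGKS,DG,WYZ}, and for higher degrees on the biased
cube and on slices in \cite{DFH,ABSSW}. On the subgrids we run the $s=3$ case of
the test of \cite{ASS} as a black box.

What is new in Theorem~\ref{thm:junta} is the cost of gluing. The hypergraph
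agreement theorem of \cite{DFH} is stated with a loss of $O_d(1)$, and their
``reverse union bound'' loses $2^{O(d^3)}$. We prove a version for product spaces
that loses $2^{O(d)}$ (Theorem~\ref{thm:agree}).\footnote{The theorem of
\cite{DFH} is for $k$-subsets, allows other intersection sizes, and identifies
the global function as the plain plurality vote. We claim none of these
features.} Following \cite{DS,DFH}, we condition on a set of coordinates and
decode sets of increasing size by conditional plurality votes. The difficulty is
that a vote is unreliable when its conditioning event is unlikely, and a loss
paid at each of the $d$ levels would compound. We show that a minimal unreliable
vote forces large Efron--Stein components in the errors of the reliable votes. One
application of Parseval's identity then controls all levels together.

Our degree test keeps the two-stage design of \cite{ASS}. After the junta-degree
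test, $f$ is close to a junta-degree-$d$ function $g$, and it remains to test the
degree of $g$ using queries that have the right distribution. In \cite{ASS} this
is done by reading $f$ on a whole product of balanced sets, which is exponentially
large in $s$. We avoid this in two steps.

First, we reduce testing under the uniform distribution to testing under $d+1$
other product distributions, each of which puts constant mass on a few fixed
field elements. This is where we need Theorem~\ref{thm:junta} for non-uniform
$\mu$. Second, we check divided differences of order $d+1$. Changing the value
assigned to a block of variables would change the distribution of the query, but
\emph{swapping} the values of two blocks of equal density does not. The operators
of Bernstein--Gelfand--Gelfand and Demazure \cite{BGG,Dem} compute divided
differences from swaps alone, with $2^{d+1}$ queries. By Newton's remainder
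formula, it is enough to check divided differences in which just one node is an
arbitrary element of $\cS$. Choosing that node accounts for the factor $s$.

For the lower bounds we study the span of the columns of the query matrix, as in
\cite{ASS}. With $q$ queries this span has a basis involving at most $q^2$ field
elements. If $\cS$ is generic, any other element can be perturbed without changing
the span, and so the queries cannot detect its indicator function.

\paragraph{Organization:}
Section~\ref{sec:prelims} collects definitions and the known results we use.
Sections~\ref{sec:junta} and~\ref{sec:deg} prove Theorems~\ref{thm:junta}
and~\ref{thm:deg}. Section~\ref{sec:lower} proves the lower bounds, and
Section~\ref{sec:agree} proves the agreement theorem.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, $\overline A=[n]\setminus A$, and $x_T$ for the
restriction of $x$ to the coordinates in $T$. The Hamming weight of a Boolean
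vector $z$ is $|z|$. For a product distribution $\mu$ and $A\subseteq[n]$, an
\emph{$A$-pair} $(x,x')$ is obtained by sampling $x\sim\mu$ and then
independently resampling the coordinates outside $A$ to get $x'$.

\subsection{Local testability}

Let $\dist_\mu(f,g)=\Pr_{x\sim\mu}[f(x)\ne g(x)]$. We write $\delta_\mu(f)$ and
$\delta'_\mu(f)$ for the distance from $f$ to the junta-degree-$d$ functions and
to the degree-$d$ functions (polynomials of total degree at most $d$). We omit
$\mu$ when it is uniform. A function is \emph{$\delta$-far} if its distance is at
least $\delta$.

\begin{definition}[Soundness]\label{def:test}
A \emph{test} for a family of functions is a randomized oracle algorithm that
accepts every member of the family with probability $1$. It has \emph{soundness}
$c$ if it rejects every $f$ with probability at least $c$ times the distance from
$f$ to the family.
\end{definition}

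Repeating a test of soundness $c$ independently $\lceil1/c\rceil$ times gives
soundness $1/2$, since $1-e^{-\delta}\ge\delta/2$ for $\delta\in[0,1]$. All the
tests we construct are non-adaptive. We use the case $s=3$ of
\cite[Theorem 1.1]{ASS}.

\begin{theorem}[\cite{ASS}]\label{thm:three}
For every $n$ and every abelian group $\cG$, the junta-degree-$d$ functions
$\{0,1,2\}^n\to\cG$ have a non-adaptive test with $2^{O(d)}$ queries and
soundness $1/2$ under the uniform distribution.
\end{theorem}

\subsection{Junta-polynomials and polynomials}\label{sec:polys}

Degree-$d$ functions are junta-degree-$d$. If $f$ is junta-degree-$d$, then so is
$f(\phi_1(z_1),\dots,\phi_n(z_n))$ for any maps $\phi_i$. By M\"obius inversion, a
junta-degree-$d$ function on $\{0,1\}^n$ has a unique expansion
$\sum_{|T|\le d}c_T\prod_{i\in T}z_i$, and $c_T$ is a fixed integer combination of
its values at the points supported in $T$. We also need the following distance
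bound.

\begin{claim}[{\cite[Section 2.2]{ASS}}]\label{clm:sz}
If $|\Omega|=k$, then a non-zero junta-degree-$d$ function $\Omega^n\to\cG$ is
non-zero on at least a $k^{-d}$ fraction of its domain.
\end{claim}

Fix an ordering $\cS=\{r_0,\dots,r_{s-1}\}$ and let $N_t(y)=\prod_{u<t}(y-r_u)$.
The \emph{divided differences} of $h:\cS\to\F$ at distinct nodes are given by
$h[v_0]=h(v_0)$ and
\begin{equation}\label{eq:dd}
h[v_0,\dots,v_t]=
\frac{h[v_0,\dots,v_{t-2},v_{t-1}]-h[v_0,\dots,v_{t-2},v_t]}{v_{t-1}-v_t}.
\end{equation}
They are linear in $h$ and symmetric in the nodes. Newton's interpolation formula
says that $h=\sum_{u<s}h[r_0,\dots,r_u]N_u$ on $\cS$. Its remainder form says that
for $b\in\cS$ and $1\le t<s$,
\begin{equation}\label{eq:newton}
\sum_{u=t}^{s-1}h[r_0,\dots,r_u]N_u(b)=
\begin{cases}
0&\text{if }b\in\{r_0,\dots,r_{t-1}\},\\
h[r_0,\dots,r_{t-1},b]\,N_t(b)&\text{otherwise.}
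\end{cases}
\end{equation}

\subsection{Fourier analysis}

The Efron--Stein decomposition \cite[Section 8.3]{OD} writes a real function $h$
on a product probability space as $\sum_Vh^{=V}$, where
$\E[h\mid x_T]=\sum_{V\subseteq T}h^{=V}(x)$ and $\sum_V\E[(h^{=V})^2]=\E[h^2]$.
Applying this to the coordinates outside a set $U$, separately for each value of
$x_U$, gives the form we need.

\begin{claim}\label{clm:es}
For every real function $h$ and $U\subseteq[n]$ there are functions $h_V$, indexed
by the sets $V\supseteq U$, such that $\sum_V\E[h_V^2]=\E[h^2]$ and
$\E[h\mid x_T]=\sum_{U\subseteq V\subseteq T}h_V(x)$ for all $T\supseteq U$.
\end{claim}

\section{Low-junta-degree testing}\label{sec:junta}

\paragraph{The junta-degree test ($\Junta$):}
The test restricts $f$ to the subgrid spanned by three random points.

\begin{mdframed}
\textbf{Test $\Junta_\mu(f)$, for $f:\cS_1\times\dots\times\cS_n\to\cG$}
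\begin{enumerate}
\item Sample $w^0,w^1,w^2\sim\mu$ independently. For $z\in\{0,1,2\}^n$ let
$w(z)=(w^{z_1}_1,\dots,w^{z_n}_n)$.
\item Run the test of Theorem~\ref{thm:three} on $f_w(z):=f(w(z))$.
\end{enumerate}
\end{mdframed}

This makes $2^{O(d)}$ queries and always accepts junta-degree-$d$ functions. Let
$\eps=\E_w[\delta(f_w)]$, so that the test rejects with probability at least
$\eps/2$. The analysis has two parts. The first attaches to most pairs of points a
decoded polynomial, and shows that these polynomials are consistent.

\begin{lemma}[Decoding lemma]\label{lem:decode}
There are junta-degree-$d$ functions $P_{y,x}:\{0,1\}^n\to\cG$, one for each pair
of points $y,x$ of the grid, with the following properties.
\begin{enumerate}
\item For independent $y,x\sim\mu$, we have
$\Pr[P_{y,x}(1^n)\ne f(x)]\le(2^{d+1}+1)\eps$.
\item For every $A\subseteq[n]$, if $y\sim\mu$ and $(x,x')$ is an independent
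$A$-pair, then with probability at least $1-2^{d+2}\eps$ we have
$P_{y,x}(z)=P_{y,x'}(z)$ for all $z$ supported in $A$.
\end{enumerate}
\end{lemma}

The second part turns consistent local data into a global object. It is proved in
Section~\ref{sec:agree}.

\begin{theorem}[Agreement theorem]\label{thm:agree}
Let $\mu$ be a product distribution on a finite grid with $n$ coordinates. For each
$T\subseteq[n]$ with $|T|\le d$, let $F_T$ be a function on the grid with arbitrary
range. For $A\subseteq[n]$ and an $A$-pair $(x,x')$, let
\[
\eta(A)=\Pr[F_T(x)\ne F_T(x')\text{ for some }T\subseteq A],
\]
and let $\eta$ be the average of $\eta(A)$ over all $A\subseteq[n]$. Then there are
functions $G_T$ such that
\[
\Pr_{x\sim\mu}[F_T(x)\ne G_T(x_T)\text{ for some }T]\le11\cdot24^d\,\eta.
\]
\end{theorem}

Given these, we prove the following statement, which implies
Theorem~\ref{thm:junta} by repetition.

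\begin{theorem}\label{thm:junta-basic}
The test $\Junta_\mu$ has soundness $1/(100\cdot48^d)$ under $\mu$.
\end{theorem}

\begin{proof}
Write $P_{y,x}(z)=\sum_{|T|\le d}F^y_T(x)\prod_{i\in T}z_i$. For each $y$, let
$\eta_y$ be the parameter $\eta$ of the family $(F^y_T)_T$. The coefficient
$F^y_T(x)$ is determined by the values of $P_{y,x}$ at points supported in $T$, so
Item 2 of Lemma~\ref{lem:decode} gives $\E_y[\eta_y]\le2^{d+2}\eps$.

Let $G^y_T$ be given by Theorem~\ref{thm:agree}, and put
$g^y(x)=\sum_TG^y_T(x_T)$. This function is junta-degree-$d$. Since
$P_{y,x}(1^n)=\sum_TF^y_T(x)$, we have $g^y(x)=P_{y,x}(1^n)$ except with probability
$11\cdot24^d\eta_y$ over $x$. By Item 1,
\[
\delta_\mu(f)\le\E_y[\dist_\mu(f,g^y)]
\le11\cdot24^d\cdot2^{d+2}\eps+(2^{d+1}+1)\eps\le50\cdot48^d\eps .
\]
The test rejects with probability at least $\eps/2$, so the theorem follows.
\end{proof}

\subsection{Decoding lemma}

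\begin{proof}[Proof of Lemma~\ref{lem:decode}]
For points $y,x$ and $z\in\{0,1\}^n$, let $\langle y,x\rangle(z)$ be the point whose
$i$-th coordinate is $y_i$ if $z_i=0$ and $x_i$ if $z_i=1$. Let
$f_{y,x}=f\circ\langle y,x\rangle$. By Claim~\ref{clm:sz}, at most one
junta-degree-$d$ function is at distance less than $2^{-d-1}$ from $f_{y,x}$. Let
$P_{y,x}$ be this function if it exists, and $0$ otherwise.

Sample $w$ as in the test, and let $R_w$ be a junta-degree-$d$ function closest to
$f_w$. Independently for each $i$, choose a uniformly random ordering
$(\alpha_i,\beta_i,\gamma_i)$ of $\{0,1,2\}$. Given $A$, let $\beta'$ agree with
$\beta$ on $A$ and with $\gamma$ outside $A$. Set
\[
y=w(\alpha),\qquad x=w(\beta),\qquad x'=w(\beta').
\]
For every fixed choice of orderings, $y\sim\mu$ and $(x,x')$ is an independent
$A$-pair. Moreover $f_{y,x}=f_w\circ\langle\alpha,\beta\rangle$.

For fixed $w$ and $z$, the point $\langle\alpha,\beta\rangle(z)$ is uniform in
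$\{0,1,2\}^n$. Hence the expected distance between $f_{y,x}$ and the
junta-degree-$d$ function $R_w\circ\langle\alpha,\beta\rangle$ is $\eps$. By Markov's
inequality,
\begin{equation}\label{eq:restrict}
\Pr\big[P_{y,x}\ne R_w\circ\langle\alpha,\beta\rangle\big]\le2^{d+1}\eps .
\end{equation}
The same holds with $x',\beta'$ in place of $x,\beta$. Item 2 follows, because
$\langle\alpha,\beta\rangle(z)=\langle\alpha,\beta'\rangle(z)$ whenever $z$ is
supported in $A$.

Outside the event in \eqref{eq:restrict} we have $P_{y,x}(1^n)=R_w(\beta)$. As
$\beta$ is uniform and independent of $w$, this value differs from $f_w(\beta)=f(x)$
with probability $\eps$. This proves Item 1.
\end{proof}

\section{Low-degree testing}\label{sec:deg}

Recall the ordering $\cS=\{r_0,\dots,r_{s-1}\}$. Call a distribution $\nu$ on $\cS$
\emph{anchored} if $\nu(r_u)\ge2^{-u-2}$ for every $u$. Define a distribution $\rho$
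by $\rho(r_u)=2^{-u-1}$ for $u<s-1$ and $\rho(r_{s-1})=2^{-(s-1)}$. Then
\[
\nu_k=\Big(1-\frac k{2d}\Big)\mathrm{Unif}(\cS)+\frac k{2d}\,\rho
\]
is anchored for each $k\in\{d,\dots,2d\}$. When a distribution $\nu$ on $\cS$ appears
as a subscript of $\dist$, $\delta$, $\delta'$ or $\Junta$, it stands for $\nu^n$.

\paragraph{The degree test ($\Deg$):}
The test uses two further subroutines, defined in the next two subsections.

\begin{mdframed}
\textbf{Test $\Deg(f)$, for $f:\cS^n\to\F$}
\begin{enumerate}
\item Run $\Transfer(f)$.
\item For each $k\in\{d,\dots,2d\}$, run $\Junta_{\nu_k}(f)$ and $\Weak_{\nu_k}(f)$.
\item Accept if all of these accept.
\end{enumerate}
\end{mdframed}

\begin{lemma}[Transfer lemma]\label{lem:transfer}
The test $\Transfer$ makes at most $4^d$ queries and always accepts degree-$d$
functions. For every $f$,
\[
\delta'(f)\le\Pr[\Transfer\text{ rejects }f]
+4^d\max_{d\le k\le2d}\delta'_{\nu_k}(f).
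\]
\end{lemma}

\begin{lemma}[Weak test lemma]\label{lem:weak}
Let $\nu$ be anchored. The test $\Weak_\nu$ makes at most $2^{d+1}$ queries, each
distributed according to $\nu^n$, and always accepts degree-$d$ functions. For every
junta-degree-$d$ function $g:\cS^n\to\F$,
\[
\delta'_\nu(g)\le2^{12(d+1)}\,s\cdot\Pr[\Weak_\nu\text{ rejects }g].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
The test $\Deg$ makes $2^{O(d)}$ queries and always accepts degree-$d$ functions.
Suppose it rejects $f$ with probability $\eps$. Then each subroutine rejects $f$ with
probability at most $\eps$.

Fix $k$ and let $\eps_1=100\cdot48^d\eps$. By Theorem~\ref{thm:junta-basic} there is a
junta-degree-$d$ function $g$ with $\dist_{\nu_k}(f,g)\le\eps_1$. Each query of
$\Weak_{\nu_k}$ is distributed according to $\nu_k^n$, so this test rejects $g$ with
probability at most $\eps+2^{d+1}\eps_1$. Lemma~\ref{lem:weak} now gives
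\[
\delta'_{\nu_k}(f)\le\eps_1+2^{12(d+1)}s\,(\eps+2^{d+1}\eps_1)\le2^{O(d)}s\,\eps .
\]
By Lemma~\ref{lem:transfer}, $\delta'(f)\le2^{O(d)}s\,\eps$. The second statement of
the theorem follows by repetition.
\end{proof}

\subsection{Changing the distribution}

Let $H:\{0,1\}^{2d}\to\F$ be degree-$d$, and expand it in the monomials
$\prod_{j\in T}(1-z_j)$ with $|T|\le d$. The coefficient of such a monomial is a fixed
integer combination of the values of $H$ at points whose zeros lie in $T$. These points
have weight at least $d$. Hence there are integers $c_z$, independent of $H$, with
\begin{equation}\label{eq:ball}
H(0^{2d})=\sum_{|z|\ge d}c_zH(z).
\end{equation}

\begin{mdframed}
\textbf{Test $\Transfer(f)$}
\begin{enumerate}
\item Independently sample a uniform $x\in\cS^n$, a point $y\sim\rho^n$, and a uniform
map $\sigma:[n]\to[2d]$.
\item For $z\in\{0,1\}^{2d}$ define $X(z)\in\cS^n$ by
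$X(z)_i=x_i+z_{\sigma(i)}(y_i-x_i)$.
\item Accept if $f(x)=\sum_{|z|\ge d}c_zf(X(z))$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
All queries have the form $X(z)$, as $x=X(0^{2d})$. If $f$ is degree-$d$ then so is
$z\mapsto f(X(z))$, and the test accepts by \eqref{eq:ball}.

For general $f$, let $P_k$ be a degree-$d$ function closest to $f$ under $\nu_k^n$. For
fixed $z$, the point $X(z)$ has distribution $\nu_{|z|}^n$. By a union bound, the
identity
\[
f(x)=\sum_{|z|\ge d}c_zP_{|z|}(X(z))
\]
fails with probability at most
$\Pr[\Transfer\text{ rejects }f]+4^d\max_k\delta'_{\nu_k}(f)$. Fix $y$ and $\sigma$ for
which the failure probability over $x$ is at most this bound. The right-hand side is
then a degree-$d$ polynomial in $x$.
\end{proof}

\subsection{Divided differences from swaps}

Fix an anchored $\nu$. A \emph{pattern} is a tuple $p=(b;a_1,\dots,a_\ell)$, where
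$a_1,\dots,a_\ell\in[s-1]$ sum to $d+1$ and
$b\in\cS\setminus\{r_0,\dots,r_{a_1-1}\}$. There is at least one pattern, namely
$(r_1;1,\dots,1)$, and there are at most $s\cdot2^d$. The following objects all depend
on $p$.

\paragraph{Slots.}
A \emph{slot} is a pair $(j,u)$ with $j\in[\ell]$ and $0\le u\le a_j$. The slots with
first entry $j$ form \emph{row} $j$. Let $b_1=b$, and let $b_j=r_{a_j}$ for $j\ge2$.
Define an assignment $Y^*$ of values to the slots by
\[
(Y^*_{j,0},Y^*_{j,1},\dots,Y^*_{j,a_j})=(b_j,r_0,\dots,r_{a_j-1}).
\]
The values within a row are distinct. Let $\cY$ be the set of assignments obtained from
$Y^*$ by permuting the values within each row.

\paragraph{Operators.}
For $h:\cY\to\F$ and $1\le u\le a_j$, define
\[
(\partial_{j,u}h)(Y)=\frac{h(Y)-h(\widetilde Y)}{Y_{j,u-1}-Y_{j,u}},
\]
where $\widetilde Y$ is $Y$ with the values in slots $(j,u-1)$ and $(j,u)$ exchanged.
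Let $L_p(h)$ be the result of applying $\partial_{j,1},\dots,\partial_{j,a_j}$ in this
order, for each row $j$ in turn, and then evaluating at $Y^*$. There are $d+1$ operators
in all, so $L_p(h)$ is a fixed linear combination of at most $2^{d+1}$ values of $h$.

\begin{claim}\label{clm:operator}
If $h$ is a polynomial of degree at most $d$ in $Y$, then $L_p(h)=0$. If
$h(Y)=H(Y_{1,0},\dots,Y_{\ell,0})$ for some $H:\cS^\ell\to\F$, then $L_p(h)$ is the result
of taking, for every $j$, the divided difference of $H$ in its $j$-th variable at the
nodes $r_0,\dots,r_{a_j-1},b_j$.
\end{claim}

\begin{proof}
If $h$ is a polynomial, then $h(Y)-h(\widetilde Y)$ is divisible by $Y_{j,u-1}-Y_{j,u}$.
So each operator lowers the degree by at least one and sends constants to $0$. This
proves the first statement. For the second, \eqref{eq:dd} shows that $\partial_{j,u}$
turns the divided difference in the $j$-th variable at $Y_{j,0},\dots,Y_{j,u-1}$ into the
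one at $Y_{j,0},\dots,Y_{j,u}$. The statement follows by induction and the symmetry in
the nodes.
\end{proof}

\paragraph{Labels.}
Set
\[
\theta_j=\frac{2^{-a_j}}{16\ell},\qquad m_1=\nu(b)\theta_1,\qquad
m_j=\theta_j\quad(j\ge2).
\]
Every value $v$ in row $j$ satisfies $m_j\le\nu(v)/(4\ell)$. For $j=1$ and $v=b$ this is
immediate. In every other case $v=r_t$ with $t\le a_j$, and then
$\nu(v)/(4\ell)\ge\theta_j$ because $\nu$ is anchored. So if $M(v)$ is the sum of $m_j$
over the rows $j$ containing $v$, then $M(v)\le\nu(v)/4$.

A \emph{label} is either a slot or an element of $\cS$. Define a distribution $\cD$ on
labels by
\[
\cD(j,u)=m_j,\qquad \cD(v)=\nu(v)-M(v)\ge\tfrac34\nu(v).
\]
Given labels $\lambda=(\lambda_1,\dots,\lambda_n)$ and $Y\in\cY$, let
$X_\lambda(Y)\in\cS^n$ have $i$-th coordinate $Y_{\lambda_i}$ if $\lambda_i$ is a slot,
and $\lambda_i$ otherwise.

\begin{mdframed}
\textbf{Test $\Weak_\nu(f)$}
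\begin{enumerate}
\item Choose a pattern $p$ uniformly at random, and sample $\lambda\sim\cD^n$.
\item Accept if $L_p(f\circ X_\lambda)=0$.
\end{enumerate}
\end{mdframed}

All slots in a row have the same probability under $\cD$. So for fixed $p$ and
$Y\in\cY$, the coordinates of $X_\lambda(Y)$ are independent, and each equals $v$ with
probability $\cD(v)+M(v)=\nu(v)$. If $f$ is degree-$d$ then so is $f\circ X_\lambda$, and
the test accepts by Claim~\ref{clm:operator}. This proves all of Lemma~\ref{lem:weak}
except the inequality.

\subsection{Soundness of the weak test}

Let $g:\cS^n\to\F$ be junta-degree-$d$. Newton's formula in each variable gives
\[
g(x)=\sum_{e\in\{0,\dots,s-1\}^n}g_e\prod_{j=1}^nN_{e_j}(x_j),
\]
where $g_e$ is obtained by taking the divided difference at $r_0,\dots,r_{e_j}$ in
variable $j$, for every $j$. Let $P$ be the sum of the terms with $e_1+\dots+e_n\le d$.
Then $P$ is degree-$d$, and we will bound $\dist_\nu(g,P)$. We first find a witness for
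every point of disagreement.

\begin{claim}\label{clm:witness}
If $g(x)\ne P(x)$, then there are $i\in[n]$ and $t_1,\dots,t_i\in\{0,\dots,s-1\}$ with
$t_i\ge1$, $t_1+\dots+t_i=d+1$ and $x_i\notin\{r_0,\dots,r_{t_i-1}\}$, such that the
following operations on $g$ produce a non-zero value:
\begin{itemize}
\item in each variable $j<i$, take the divided difference at $r_0,\dots,r_{t_j}$;
\item in variable $i$, take the divided difference at $r_0,\dots,r_{t_i-1},x_i$;
\item set each variable $j>i$ to $x_j$.
\end{itemize}
\end{claim}

\begin{proof}
Group the terms of $g(x)-P(x)$ according to the least $i$ with $e_1+\dots+e_i>d$ and the
prefix $(t_1,\dots,t_{i-1})=(e_1,\dots,e_{i-1})$. Some group has a non-zero sum. For this
group let $t_i=d+1-\sum_{j<i}t_j\ge1$. The group consists of all $e$ with the given prefix
and $e_i\ge t_i$, so $t_i\le s-1$. Let $h$ be the function of variable $i$ that is left
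after the first and third operations. Summing over $e_{i+1},\dots,e_n$ by Newton's
formula, the sum of the group is
\[
\prod_{j<i}N_{t_j}(x_j)\cdot\sum_{u\ge t_i}h[r_0,\dots,r_u]N_u(x_i).
\]
By \eqref{eq:newton}, $x_i\notin\{r_0,\dots,r_{t_i-1}\}$ and
$h[r_0,\dots,r_{t_i-1},x_i]\ne0$.
\end{proof}

Next we couple the labels with a point $x\sim\nu^n$. The slot $(1,0)$ may have probability
only about $1/s$ under $\cD$. The coupling concentrates it on the coordinates with $x_i=b$,
where it is needed. Let $\one_{r_0}$ be the point mass on the label $r_0$.

\begin{claim}\label{clm:coupling}
For each pattern there are distributions $K_v$ on labels, for $v\in\cS$, such that
\[
\cD=\tfrac18\nu+\tfrac18\one_{r_0}+\tfrac34\E_{v\sim\nu}[K_v],
\]
and such that $K_b(1,0)\ge\theta_1$ and $K_v(j,0)\ge\theta_j$ for all $v$ and all $j\ge2$.
\end{claim}

\begin{proof}
Since $\cD(v)\ge\frac34\nu(v)$ and $\nu(r_0)\ge\frac14$, the measure
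$\cK=\frac43(\cD-\frac18\nu-\frac18\one_{r_0})$ is a probability distribution. Let $K'_v$
put mass $\theta_j$ on $(j,0)$ for each $j\ge2$, and also mass $\theta_1$ on $(1,0)$ if
$v=b$. Its total mass $|K'_v|$ is less than $1$. The average $\E_v[K'_v]$ puts mass
$m_j\le\cK(j,0)$ on each $(j,0)$ and no mass elsewhere. So $\cK-\E_v[K'_v]$ is a
non-negative measure of mass $1-\E_v|K'_v|>0$. Normalize it to a distribution $\cK''$, and
set $K_v=K'_v+(1-|K'_v|)\cK''$. Then $\E_v[K_v]=\cK$.
\end{proof}

\begin{proof}[Proof of the inequality in Lemma~\ref{lem:weak}]
By Claim~\ref{clm:coupling}, for each pattern $p$ we may sample $\lambda\sim\cD^n$ as
follows. Sample $x\sim\nu^n$, then independent labels $\kappa_j\sim K_{x_j}$ for
$j\in[n]$, and then a uniform $z\in[8]^n$. Set
\[
\lambda_j=\begin{cases}x_j&\text{if }z_j=1,\\ r_0&\text{if }z_j=2,\\
\kappa_j&\text{if }z_j\ge3.\end{cases}
\]
Let $R_p(x)$ be the probability that $L_p(g\circ X_\lambda)\ne0$, conditioned on $x$. We
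will show that
\begin{equation}\label{eq:goal}
g(x)\ne P(x)\quad\Longrightarrow\quad\sum_pR_p(x)\ge2^{-11(d+1)}.
\end{equation}
This suffices, since averaging over $x$ gives
\[
\delta'_\nu(g)\le\dist_\nu(g,P)\le2^{11(d+1)}\sum_p\E_x[R_p(x)]
\le2^{11(d+1)}\cdot s2^d\cdot\Pr[\Weak_\nu\text{ rejects }g].
\]

Fix $x$ with $g(x)\ne P(x)$, and take $i,t_1,\dots,t_i$ from Claim~\ref{clm:witness}. Let
$T=\{j\le i:t_j\ge1\}$ and $\ell=|T|\le d+1$. There are $(\ell-1)!$ bijections
$\iota:[\ell]\to T$ with $\iota(1)=i$. Each one determines a pattern
\[
p(\iota)=(x_i;\,t_{\iota(1)},\dots,t_{\iota(\ell)}).
\]
In the experiment for this pattern, let $E_\iota$ be the event that
$\kappa_{\iota(j)}=(j,0)$ for all $j\in[\ell]$. Since the element $b$ of this pattern is
$x_i$, Claim~\ref{clm:coupling} gives
\[
\Pr[E_\iota\mid x]\ge\prod_{j=1}^\ell\theta_j=2^{-(d+1)}(16\ell)^{-\ell}.
\]

Fix any $\kappa$ in $E_\iota$, and regard $L_{p(\iota)}(g\circ X_\lambda)$ as a function of
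$z\in[8]^n$. It is a linear combination of functions $z\mapsto g(X_\lambda(Y))$, and the
$j$-th coordinate of $X_\lambda(Y)$ depends only on $z_j$. So it is junta-degree-$d$. It is
also non-zero. To see this, take $z_j=3$ for $j\in T$, $z_j=2$ for the remaining $j<i$, and
$z_j=1$ for $j>i$. By Claim~\ref{clm:operator}, the value at this $z$ is exactly the
non-zero value in Claim~\ref{clm:witness}. Hence, by Claim~\ref{clm:sz}, it is non-zero for
at least an $8^{-d}$ fraction of $z$.

If two different bijections give the same pattern, their events are disjoint. Therefore
\[
\sum_pR_p(x)\ge(\ell-1)!\cdot2^{-(d+1)}(16\ell)^{-\ell}\cdot8^{-d}.
\]
From $\ell!\ge(\ell/e)^\ell$ and $\ell\le2^\ell$ we get $(\ell-1)!\ge(\ell/6)^\ell$. The
right-hand side is thus at least $(2\cdot96\cdot8)^{-(d+1)}\ge2^{-11(d+1)}$, which proves
\eqref{eq:goal}.
\end{proof}

\section{Lower bounds for degree testing}\label{sec:lower}

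\subsection{Generic elements}

Let $m\ge2$, and let $Z_1,\dots,Z_m$ be indeterminates. Consider the square matrices of
order at most $m$ with entries in $\{0,1,Z_1,\dots,Z_m\}$ whose determinant is a non-zero
polynomial over $\F$. Call $(\xi_1,\dots,\xi_m)\in\F^m$ \emph{generic} if none of these
determinants vanishes at it. The product of the determinants has degree bounded in terms of
$m$, so every sufficiently large field contains a generic tuple.

Matrices of order at most $2$ show that $0,1,\xi_1,\dots,\xi_m$ are distinct. So a vector or
matrix with these entries has a unique \emph{lift} to $\F(Z_1,\dots,Z_m)$, in which each
$\xi_j$ is replaced by $Z_j$. Lifting preserves the rank of every such matrix with at most
$m$ rows.

\begin{lemma}\label{lem:generic}
Let $(\xi_1,\dots,\xi_m)$ be generic, and let $Q\subseteq\{0,1,\xi_1,\dots,\xi_m\}^n$ have
size at most $m$. There is a set $I\subseteq[n]$ with $|I|\le|Q|$ and the following property.
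If $\xi_j$ does not occur in $x_I$ for any $x\in Q$, then for every $i\in[n]$ the indicator
$\one[x_i=\xi_j]$ agrees on $Q$ with a degree-$1$ polynomial.
\end{lemma}

\begin{proof}
Let $C_0\in\F^Q$ be the all-ones vector, and let $C_i=(x_i)_{x\in Q}$ for $i\in[n]$. Choose
$I$ with $|I|\le|Q|$ such that $C_0$ and the $C_{i'}$ with $i'\in I$ span all the $C_i$. Let
$W$ be the span, over $\F(Z_1,\dots,Z_m)$, of the lifts of these spanning vectors. Since
lifting preserves rank, $W$ contains the lift of every $C_i$.

The field automorphism $Z_j\mapsto Z_j+1$ fixes the lifted spanning vectors, so it maps $W$ to
itself. It changes the lift of $C_i$ by the vector $V=(\one[x_i=\xi_j])_{x\in Q}$. Hence
$V\in W$. The vector $V$ is its own lift, so comparing ranks once more shows that $V$ is an
$\F$-linear combination of $C_0$ and the $C_{i'}$ with $i'\in I$.
\end{proof}

The following standard argument passes from fixed query sets to adaptive algorithms.

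\begin{lemma}\label{lem:adaptive}
Let $\F$ be finite, and let $h$ be a random function from a grid in $\F^n$ to $\F$. Suppose
that for every set $Q$ of at most $q$ points, $h$ agrees on $Q$ with some degree-$1$ polynomial
with probability at least $1-\beta$. Let $P$ be an independent, uniformly random degree-$1$
polynomial. Then the probabilities with which a $q$-query algorithm accepts $P$ and $P+h$ differ
by at most $\beta$.
\end{lemma}

\begin{proof}
Fix the coins of the algorithm, and consider a transcript of queries and answers with query set
$Q$. For each outcome of $h$ that is degree-$1$ on $Q$, the restrictions of $P$ and $P+h$ to $Q$
have the same distribution. So every transcript is at least $1-\beta$ times as likely under $P+h$
as under $P$. The two distributions of transcripts are therefore within statistical distance
$\beta$.
\end{proof}

\subsection{Symmetric grids}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
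Let $\cS=\{\xi_1,\dots,\xi_s\}$ for a generic tuple. We may assume $q\le s$. For $b\in\cS$ define
\[
h_b(x)=\sum_{i=1}^{s-1}\one[x_i=b].
\]
For a set $Q$ of at most $q$ points, at most $q^2$ values occur in the coordinates $I$ given by
Lemma~\ref{lem:generic}. For every other value $b$, the function $h_b$ is degree-$1$ on $Q$. So
Lemma~\ref{lem:adaptive} applies to $h_b$, for uniform $b$, with $\beta=q^2/s$. Adding a
degree-$1$ polynomial does not change the distance to the degree-$d$ functions. Both statements
therefore follow once we show that every $h_b$ is $1/6$-far.

Let $R$ be any degree-$d$ polynomial and let $\delta=\dist(h_b,R)$. Choose $x\in\cS^n$ uniformly.
With probability $1-(1-1/s)^{s-1}\ge1/2$, there is some $i<s$ with $x_i=b$. In that case choose
such an $i$ uniformly, and obtain $x'$ by replacing $x_i$ with a uniform element of
$\cS\setminus\{b\}$. A given point $x'$ arises from at most $s-1$ pairs $(x,i)$, each contributing
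probability at most $s^{-n}/(s-1)$. Hence the probability that $x'$ is defined and
$h_b(x')\ne R(x')$ is at most $\delta$.

Now suppose that $x'$ is defined and $h_b(x)=R(x)$, which happens with probability at least
$1/2-\delta$. On the line through $x$ in direction $i$, the function $h_b-R$ has the form
$\one[y=b]+\phi(y)$, where $\phi$ is a polynomial of degree at most $d$. Since $\phi(b)=-1$, it
has at most $d$ roots. So $h_b(x')\ne R(x')$ with conditional probability at least
$1-d/(s-1)\ge1/2$. Thus $\delta\ge\frac12(\frac12-\delta)$, that is, $\delta\ge1/6$.
\end{proof}

\subsection{Asymmetric grids}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $(\xi_1,\dots,\xi_n)$ be generic, let $\cS_i=\{0,1,\xi_i\}$, and let
$h_i(x)=\one[x_i=\xi_i]$. On every line in direction $i$, the function $h_i$ takes the values
$0,0,1$, which no degree-$1$ polynomial does. So $h_i$ is $1/3$-far.

Let $|Q|\le q\le n$. The element $\xi_i$ can occur only in coordinate $i$, so by
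Lemma~\ref{lem:generic} the function $h_i$ is degree-$1$ on $Q$ for every $i\notin I$. Hence
Lemma~\ref{lem:adaptive} applies to $h_i$, for uniform $i$, with $\beta=q/n$. An algorithm with
error $1/3$ therefore has $q\ge n/3$.
\end{proof}

\begin{remark}\label{rem:tight}
On these grids $O(n)$ queries suffice. If $f$ is $1/3$-far, then $f$ and the degree-$1$ functions
span a space of dimension $n+2$, whose non-zero members are non-zero on at least $1/3$ of the grid.
Each random query lowers the dimension of the subspace vanishing on all queries so far with
probability at least $1/3$, until that subspace is zero. At that point no degree-$1$ polynomial fits
the answers.
\end{remark}

\section{An agreement theorem for product spaces}\label{sec:agree}

We now prove Theorem~\ref{thm:agree}. We may discard all symbols of probability zero. In this
section the letters $T$ and $U$ range over sets of at most $d$ coordinates. The main step bounds the
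error of decoding by the total probability of \emph{minimal} disagreements.

\begin{lemma}[Plurality lemma]\label{lem:plurality}
Let $x$ be drawn from a product distribution on a finite grid, and for each $T$ let $\Phi_T$ be a
function on the grid. Let $\pi_T$ be the probability that a $T$-pair $(x,x')$ satisfies
\[
\Phi_T(x)\ne\Phi_T(x')\qquad\text{and}\qquad
\Phi_U(x)=\Phi_U(x')\ \text{ for all }U\subsetneq T .
\]
Then there are functions $\Gamma_T$ such that
\[
\Pr_x[\Phi_T(x)\ne\Gamma_T(x_T)\text{ for some }T]\le10\cdot3^d\sum_T\pi_T .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
For $T\subseteq\overline A$, let $\pi(A,T)$ be the probability of the following event for an
$(A\cup T)$-pair $(x,x')$: there is some $U\subseteq A\cup T$ with $F_U(x)\ne F_U(x')$, and every such
$U$ contains $T$. Let $\pi(A)=\sum_{T\subseteq\overline A}\pi(A,T)$.

Fix a set $A'$ and an $A'$-pair. If the pair disagrees on some $U\subseteq A'$, then at most $2^d$
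sets $T$ lie inside every such $U$. Hence
$\sum_{T\subseteq A'}\pi(A'\setminus T,T)\le2^d\eta(A')$. Substituting $A'=A\cup T$ gives, for a
uniformly random $A$,
\begin{equation}\label{eq:pi}
\E_A[\pi(A)]=2^{-n}\sum_{A'}\sum_{T\subseteq A'}\pi(A'\setminus T,T)\le2^d\eta .
\end{equation}

We next show that for every $A$ there are functions $G^A_T$, for $T\subseteq\overline A$, with
\begin{equation}\label{eq:half}
\Pr_x[F_T(x)\ne G^A_T(x_T)\text{ for some }T\subseteq\overline A]
\le\eta(\overline A)+10\cdot3^d\pi(A).
\end{equation}
Fix an assignment $v$ to the coordinates in $A$. For $T\subseteq\overline A$ and an assignment $y$ to
the coordinates in $\overline A$, define the tuple
\[
\Phi^v_T(y)=\big(F_U(v,y)\big)_{U:\;U\setminus A=T}.
\]
Apply Lemma~\ref{lem:plurality} to this family, and denote its parameters by $\pi^v_T$ and the
resulting functions by $\Gamma^v_T$. A set $U\subseteq A\cup T$ contains $T$ exactly when
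$U\setminus A=T$. So if $v$ is drawn from the marginal of $\mu$ on $A$, then
$\E_v[\pi^v_T]=\pi(A,T)$.

Let $G^A_T$ be the entry of $\Gamma^v_T$ indexed by $U=T$. With this choice, the left-hand side of
\eqref{eq:half} is at most
\[
\Pr_x[F_T(x)\ne F_T(v,x_{\overline A})\text{ for some }T\subseteq\overline A]
+10\cdot3^d\sum_{T\subseteq\overline A}\pi^v_T .
\]
For random $v$, the points $x$ and $(v,x_{\overline A})$ form an $\overline A$-pair. The expectation of
this bound is therefore the right-hand side of \eqref{eq:half}, and some $v$ does at least as well.

Finally, choose a uniformly random map $\sigma:[n]\to[2d]$, and let $A_J=\sigma^{-1}(J)$ for each
$J\subseteq[2d]$ of size $d$. There are at most $4^d$ such $J$, and each $A_J$, as well as its
complement, is a uniformly random subset of $[n]$. By \eqref{eq:pi}, some $\sigma$ satisfies
\[
\sum_J\big(\eta(\overline{A_J})+10\cdot3^d\pi(A_J)\big)
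\le4^d(1+10\cdot6^d)\,\eta\le11\cdot24^d\,\eta .
\]
Every $T$ is disjoint from some $A_J$, because $|\sigma(T)|\le d$. Choose such a $J$ and set
$G_T=G^{A_J}_T$. The theorem follows from \eqref{eq:half} by a union bound over $J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plurality}]
We define $\Gamma_T$ by induction on $|T|$. Let $C_T$ be the event that $\Phi_U(x)=\Gamma_U(x_U)$ for
all $U\subsetneq T$. For an assignment $a$ to $T$, let
\[
p_T(a)=\Pr[C_T\mid x_T=a].
\]
Let $\Gamma_T(a)$ be a most likely value of $\Phi_T(x)$ conditioned on $C_T$ and $x_T=a$, chosen
arbitrarily if $p_T(a)=0$. Call $a$ \emph{regular} if $p_T(a)\ge1/2$. Let $B_T$ be the event that $x_T$
is regular, $C_T$ holds, and $\Phi_T(x)\ne\Gamma_T(x_T)$.

\medskip\noindent\textbf{Errors at regular assignments.}
Fix a regular $a$, write $p=p_T(a)$, and let $e$ be the probability that $\Phi_T(x)\ne\Gamma_T(a)$
conditioned on $C_T$ and $x_T=a$. Consider a $T$-pair conditioned on $x_T=a$. Its two points are
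independent, so both lie in $C_T$ with probability $p^2$. In that case they have the same value of
$\Phi_U$ for every $U\subsetneq T$. They then have different values of $\Phi_T$ with probability at least
$e$, since no value has probability greater than $1-e$. So the event defining $\pi_T$ has conditional
probability at least $p^2e\ge pe/2$, while $B_T$ has conditional probability $pe$. Averaging over $a$,
\begin{equation}\label{eq:regular}
\Pr[B_T]\le2\pi_T .
\end{equation}

\medskip\noindent\textbf{Irregular assignments are rare.}
For each $U$, apply Claim~\ref{clm:es} to the indicator of $B_U$ and the set $U$, and denote the resulting
functions by $h_{U,V}$. Let
\[
H(x)=\sum_U\sum_{V\supseteq U}h_{U,V}(x)^2,\qquad\text{so that}\qquad
\E[H]=\sum_U\Pr[B_U].
\]
Suppose that some $x_T$ is irregular, and choose $T$ minimal with this property. Consider any point $x'$
outside $C_T$ with $x'_T=x_T$. Take a minimal $U\subsetneq T$ with $\Phi_U(x')\ne\Gamma_U(x'_U)$. Then
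$x'\in C_U$ by the minimality of $U$, and $x'_U=x_U$ is regular by the minimality of $T$. Hence
$x'\in B_U$. It follows that
\[
\frac12<1-p_T(x_T)\le\sum_{U\subsetneq T}\Pr[B_U\mid x_T]
=\sum_{U\subsetneq T}\ \sum_{U\subseteq V\subseteq T}h_{U,V}(x)
\le\sqrt{3^dH(x)} .
\]
The last step is the Cauchy--Schwarz inequality, as the double sum has at most $3^d$ terms. By Markov's
inequality,
\begin{equation}\label{eq:irregular}
\Pr[\text{some }x_T\text{ is irregular}]\le\Pr\Big[H>\frac1{4\cdot3^d}\Big]
\le4\cdot3^d\sum_U\Pr[B_U].
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Suppose that $\Phi_T(x)\ne\Gamma_T(x_T)$, with $T$ minimal. Then $C_T$ holds, so either $x_T$ is irregular
or $B_T$ occurs. By \eqref{eq:regular} and \eqref{eq:irregular}, the probability that such a $T$ exists is
at most
\[
(1+4\cdot3^d)\sum_T\Pr[B_T]\le10\cdot3^d\sum_T\pi_T .\qedhere
\]
\end{proof}

\end{document}
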